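# Quenching of sound in a spin-orbit coupled Bose gas at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quenching of sound predicted by mean-field theory for a Raman spin-orbit coupled Bose gas occurs in the exact many-body ground state. The spin-independent repulsion has arbitrary strength, the gas need not be dilute, and condensation is not assumed. After the thermodynamic limit we let the Raman wave vector $k_0$ tend to zero at fixed $\Omega/k_0^2$, where $\Omega$ is the Raman coupling. In this limit the gas has a continuous transition between the plane wave and zero momentum phases at $\Omega_c=2\kappa k_0^2$, with a spin stiffness obeying $0<\kappa<1$. We bound the sound velocity and the low-frequency share of the $f$-sum rule in every direction. Along the Raman axis both tend to zero at $\Omega_c$, while the transverse share equals one.

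## I. INTRODUCTION

Raman lasers can couple the spin of a Bose gas to its motion [1], producing stripe, plane wave and zero momentum phases [2]. Martone, Li, Pitaevskii and Stringari [3] calculated the density response of the two uniform phases in Gross-Pitaevskii theory. For sound travelling at an angle $\alpha$ to the Raman axis they found

$$\mathcal K\,c(\alpha)\,c(\alpha+\pi)=\sin^2\alpha+\frac{\cos^2\alpha}{1+k_0^2\mathcal M},\tag{1}$$

where $\mathcal K$ is the static density response and $\mathcal M$ the magnetic polarizability. Since $\mathcal M$ diverges at the transition between these phases, sound along the axis stops there. The softening has been observed [4]; see [5] for an overview.

Several works go beyond mean field. Sum rules connect $\mathcal M$ with the dipole mode [6] and, for a spectrum with one phonon branch, with the superfluid density [7]. They do not show that $\mathcal M$ diverges. At one loop the transition moves to smaller $\Omega$ and the velocity still vanishes [8], whereas the Popov approximation leaves it finite [9]. Monte Carlo calculations show that correlations can substantially change the phase diagram [10]. The closest work to ours is that of Cole *et al.* [11]. From an effective Lagrangian for the one-dimensional gas at small $k_0$, they obtained a critical coupling reduced by the ratio of the bare mass to the magnon mass. We know of no proof of the transition, or of the quenching, at fixed interaction and density.

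Here we give such a proof in one, two and three dimensions, in the limit of small $k_0$. The effect remains of order one in this limit, because it is governed by $\Omega/k_0^2$. The main difficulty is to exclude any correlated or inhomogeneous state that might preempt the transition, without knowing the ground state of the unperturbed gas.

## II. THE MANY-BODY HAMILTONIAN AND ITS PHASES

We take spin-1/2 bosons in a periodic cube of side $L$ in dimension $d\le3$, with $\hbar$ and the mass set to one:

$$H=\sum_j\Big[\tfrac12(\mathbf p_j-k_0\sigma_j^z\hat{\mathbf e}_x)^2-\tfrac\Omega2\sigma_j^x-\tfrac\delta2\sigma_j^z-\mu\Big]+\sum_{i<j}v(\mathbf r_i-\mathbf r_j).\tag{2}$$

The signs of $\Omega$ and $\delta$ are opposite to those of [3]. The potential $v\ge0$ is radial and $C^2$, with finite range $r_v$ and $v(0)>0$. Let $E$ be the lowest eigenvalue in Fock space and $\Psi$ any ground state with definite particle number $N$ and momentum. Averages of one-body operators are taken per particle.

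We write $H_0$ and $E_0$ for the case $k_0=\Omega=\delta=0$. It is standard that $-E_0/L^d$ converges to a convex pressure $\mathcal P(\mu)$ [12]. We fix any $\mu>0$ at which the density $n=\mathcal P'(\mu)$ exists. This excludes at most countably many values, those of phase coexistence.

The parameters $b=\Omega/k_0^2>0$ and $b_z=\delta/k_0^2$ are held fixed. In Secs. II-IV, arrows and $o(1)$ refer to $L\to\infty$ with $k_0L\in2\pi\mathbb Z$, followed by $k_0\to0$.

Our first result is that there is a number $0<\kappa<1$, depending only on $v$, $\mu$ and $d$, such that

$$\frac{E-E_0}{nL^dk_0^2}\to f_\kappa\equiv\frac12\min_{0\le m\le1}\Big[\kappa m^2-bm-|b_z|\sqrt{1-m^2}\Big].\tag{3}$$

If $m_*$ is the unique minimizer, then

$$\langle\sigma^x\rangle\to m_*,\qquad b_z\langle\sigma^z\rangle\to|b_z|\sqrt{1-m_*^2},\qquad \frac{\langle p_x\sigma^z\rangle}{k_0}\to1-\kappa m_*^2 .\tag{4}$$

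The proof occupies Secs. V and VI. As $b_z\to0^\pm$, the limiting energy describes two phases separated by $\Omega_c=2\kappa k_0^2$. We define $\mathcal M=2\,\partial\langle\sigma^z\rangle/\partial\delta$ from the limiting magnetization.

**Plane wave phase.** For $\Omega<\Omega_c$ one has $m_*=\Omega/\Omega_c$, a magnetization $\pm\sqrt{1-m_*^2}$, and $\mathcal M=2\Omega^2/[\Omega_c(\Omega_c^2-\Omega^2)]$.

**Zero momentum phase.** For $\Omega>\Omega_c$ one has $m_*=1$, no magnetization along $z$, and $\mathcal M=2/(\Omega-\Omega_c)$.

The limiting transition is thus continuous, and it lies strictly below the mean-field value $2k_0^2$ for every repulsion.

## III. SUM RULES FOR THE DENSITY RESPONSE

For an operator $F$ we define

$$\|F\|^2=\frac{\langle\Psi|[F^\dagger,[H,F]]|\Psi\rangle}{N}=\frac1N\sum_\nu\omega_\nu\big(|\langle\nu|F|\Psi\rangle|^2+|\langle\nu|F^\dagger|\Psi\rangle|^2\big),\tag{5}$$

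where $\omega_\nu$ are the excitation energies. The same sum restricted to $\omega_\nu\le\Lambda$ is denoted by $\|F\|_\Lambda^2$. For $\rho_{\mathbf q}=\sum_je^{i\mathbf q\cdot\mathbf r_j}$, the $f$-sum rule reads $\|\rho_{\mathbf q}\|^2=q^2$. Replacing $\omega_\nu$ by $1/\omega_\nu$ gives the static response $\chi(\mathbf q)$. We call $\omega(\mathbf q)$ the lowest excitation energy with momentum transfer $\mathbf q$ or $-\mathbf q$.

We use a spin-rotated density and the longitudinal momentum density,

$$F_{\mathbf q}=\sum_je^{i\mathbf q\cdot\mathbf r_j+i\varphi\sigma_j^y/2},\qquad \Pi_{\mathbf q}=\sum_je^{i\mathbf q\cdot\mathbf r_j}(p_{\parallel j}+q/2).$$

The first commutes with the interaction. Each of its terms is a unitary that shifts the momentum and rotates the spin, so its double commutator is a second difference of the one-body Hamiltonian:

$$\|F_{\mathbf q}\|^2=q^2-2k_0q_x\langle\sigma^x\rangle\sin\varphi+W(1-\cos\varphi),$$

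$$W=2k_0\langle p_x\sigma^z\rangle+\Omega\langle\sigma^x\rangle+\delta\langle\sigma^z\rangle .$$

Setting $\mathbf q=0$ shows that $W\ge0$. The choice $\tan\varphi=2k_0q_x\langle\sigma^x\rangle/W$ gives

$$\|F_{\mathbf q}\|^2=q^2+W-\sqrt{W^2+4k_0^2q_x^2\langle\sigma^x\rangle^2}.\tag{6}$$

For the second operator one finds, as in Puff's sum rule [13], $\|\Pi_{\mathbf q}\|^2=q^2\Gamma(\mathbf q)$ with

$$\Gamma(\mathbf q)=\langle3p_\parallel^2-2k_0\cos\alpha\,p_\parallel\sigma^z\rangle+\frac{q^2}4+\frac2{Nq^2}\Big\langle\Psi\Big|\sum_{i<j}(1-\cos\mathbf q\cdot\mathbf r_{ij})\,\partial_\parallel^2v(\mathbf r_{ij})\Big|\Psi\Big\rangle .$$

The kinetic energy per particle is bounded because $E\le0$. The number of interacting pairs per particle is bounded by Eq. (16) below. Hence $\Gamma(\mathbf q)\le\Gamma_0$ for small $q$ and $k_0$, with $\Gamma_0$ depending only on $v$, $\mu$ and $d$.

Finally $[F_{\mathbf q}^\dagger,\Pi_{\mathbf q}]=q\sum_je^{-i\varphi\sigma_j^y/2}$. Inserting eigenstates and using the Schwarz inequality, as in uncertainty-principle bounds [14], we obtain

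$$\omega(\mathbf q)^2\cos^2(\varphi/2)\le\Gamma(\mathbf q)\,\|F_{\mathbf q}\|^2 .\tag{7}$$

Equations (6) and (7) hold for every $L$, $k_0$ and $\mathbf q\ne0$.

## IV. VELOCITY OF SOUND AND ITS ANISOTROPY

We define the slope of the bottom of the spectrum and the low-frequency share of the $f$-sum rule by

$$c(\alpha)=\limsup_{q\to0}\limsup_{L\to\infty}\frac{\omega(\mathbf q)}q,\qquad w(\alpha)=\lim_{\Lambda\to0}\limsup_{q\to0}\limsup_{L\to\infty}\frac{\|\rho_{\mathbf q}\|_\Lambda^2}{q^2}.$$

Both are taken at fixed $k_0$. When the low-frequency response consists of two sound poles of equal strength, as in [3], $w(\alpha)$ is exactly the left side of Eq. (1).

Our second result is

$$c(\alpha)^2\le\Gamma_0\big[\sin^2\alpha+D\cos^2\alpha\big]+o(1),\tag{8}$$

$$\limsup_{q\to0}\limsup_{L\to\infty}\ \chi(\mathbf q)\frac{\omega(\mathbf q)^2}{q^2}\ \le\ w(\alpha)\ \le\ \sin^2\alpha+D\cos^2\alpha+o(1),\tag{9}$$

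where the product in (9) is read as zero if $\omega(\mathbf q)=0$, and

$$D=1-\frac{2m_*^2}{2(1-\kappa m_*^2)+bm_*+|b_z|\sqrt{1-m_*^2}}.$$

At zero detuning this becomes

$$D=1-\frac{\Omega^2}{\Omega_c^2}\quad(\Omega\le\Omega_c),\qquad D=\frac{\Omega-\Omega_c}{\Omega-\Omega_c+2k_0^2}=\frac1{1+k_0^2\mathcal M}\quad(\Omega\ge\Omega_c).\tag{10}$$

To prove (8), expand (6) at small $q$. This gives $\|F_{\mathbf q}\|^2/q^2=1-2k_0^2\langle\sigma^x\rangle^2\cos^2\alpha/W+O(q^2)$. Now insert (4) and use (7).

To prove (9), let $\Sigma^a_{\mathbf q}=\sum_je^{i\mathbf q\cdot\mathbf r_j}\sigma_j^a$, and let $\Pi^z_{\mathbf q}$ be $\Pi_{\mathbf q}$ with a factor $\sigma_j^z$ in each term. Then

$$[H,\Sigma^z_{\mathbf q}]=i\Omega\,\Sigma^y_{\mathbf q}+q\,(\Pi^z_{\mathbf q}-k_0\cos\alpha\,\rho_{\mathbf q}).$$

The double commutators of $\Sigma^z_{\mathbf q}$ and $\Pi^z_{\mathbf q}$ are bounded uniformly in $L$, for the same reasons as $\Gamma$. It follows that $\|\Sigma^y_{\mathbf q}\|_\Lambda\le C(\Lambda+q)/\Omega$. Since $F_{\mathbf q}=\cos(\varphi/2)\rho_{\mathbf q}+i\sin(\varphi/2)\Sigma^y_{\mathbf q}$ and $\varphi=O(q)$, the triangle inequality gives the second inequality in (9).

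The first follows from $\chi\le\|\rho_{\mathbf q}\|_\Lambda^2/\omega(\mathbf q)^2+q^2/\Lambda^2$, because $\omega(\mathbf q)=O(q)$.

For $\mathbf q\perp\hat{\mathbf e}_x$ one has $[H,\rho_{\mathbf q}]=q\Pi_{\mathbf q}$. The states above $\Lambda$ then contribute at most $\Gamma_0q^4/\Lambda^2$ to the $f$-sum rule, so $w(\pi/2)=1$. At $\Omega=\Omega_c$ and $\delta=0$ we therefore have

$$c(0)\to0,\qquad w(0)\to0,\qquad w(\pi/2)=1\quad(\text{the last for }d\ge2).\tag{11}$$

Throughout the zero momentum phase, the right side of Eq. (1), evaluated with the renormalized polarizability, is an upper bound for the interacting gas. In the plane wave phase our bound is weaker than that expression, but it vanishes at the same point.

## V. LOCAL FERROMAGNETISM

The ground state of $H_0$ is fully polarized [15]. We need a quantitative form of this fact that is uniform in the volume.

From now on we work in the laboratory frame, multiplying $\Psi$ by $\prod_je^{-ik_0x_j\sigma_j^z}$. The averages in (4) still refer to the frame of (2). The Hamiltonian becomes

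$$H=H_0-\sum_j\mathbf B(x_j)\cdot\boldsymbol\sigma_j,\qquad \mathbf B=\tfrac12(\Omega\cos2k_0x,\ \Omega\sin2k_0x,\ \delta),$$

with $\beta\equiv|\mathbf B|=O(k_0^2)$. The constants $C,c>0$ are independent of small $k_0$ and large $L$.

Write $\Psi=\Phi U$, where $\Phi(X)\ge0$ and $U(X)$ is a unit vector in the $N$-spin space. We denote by $\mathbb E$ the average over configurations $X$ with weight $\Phi^2$. The excess energy density $\varepsilon=(\langle H_0\rangle_\Psi-E_0)/L^d$ splits into two nonnegative parts:

$$\varepsilon L^d=(\langle H_0\rangle_\Phi-E_0)+\tfrac12\mathbb E|\nabla U|^2 .\tag{12}$$

Translations leave $\Phi$ invariant and act on $U$ as a global spin rotation times a phase. We call this the screw symmetry. Nodes of $\Phi$ cause no difficulty, since $\Phi$ times a Lipschitz function of $(X,U)$ is in $H^1$.

Let $P_{ij}$ exchange two spins, and let $A_{ij}=(1-P_{ij})/2$ be the singlet projector. Put $\gamma_{ij}=|A_{ij}U|$ and

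$$Z(\mathbf z)=\sum_je^{-|\mathbf r_j-\mathbf z|},\qquad \pi_j(\mathbf z)=\frac{e^{-|\mathbf r_j-\mathbf z|}}{Z(\mathbf z)},\qquad Y(\mathbf z)=\sum_{i\ne j}\pi_i\pi_j\gamma_{ij}^2 .$$

The mean singlet weight $y=\mathbb EY(\mathbf z)$ is independent of $\mathbf z$. We shall prove that, for all $\mathbf z$ and $\mathbf z'$,

$$\mathbb E\big[Y(\mathbf z)\,(1+Z(\mathbf z')^2)\big]\le C(\varepsilon+\beta^2).\tag{13}$$

We repeatedly use the localization identity [16], valid for real Lipschitz $G$,

$$\langle G\Xi|H-E|G\Xi\rangle=\mathrm{Re}\langle G^2\Xi|H-E|\Xi\rangle+\tfrac12\langle\Xi|\,|\nabla G|^2|\Xi\rangle .\tag{14}$$

### A. Crowded and empty regions

Choose $r_0$ such that $v\ge v_0>0$ up to distance $2r_0$. Let $n_{\mathbf z}$ and $n'_{\mathbf z}$ count the particles within $r_0$ and $2r_0$ of $\mathbf z$. Split each particle into an inner and an outer part by a smooth quadratic partition of unity that varies between these radii [17]. The outer particles have energy at least $E$, and the interaction between the two groups is nonnegative. Hence

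$$H-E\ge\tfrac12v_0\,n_{\mathbf z}(n_{\mathbf z}-1)-Cn'_{\mathbf z}.\tag{15}$$

Integrating over the center with exponential weight and using the Schwarz inequality gives $C(H-E)\ge cZ^2-CZ$.

Next, if a state has no particle within a large distance $r$ of $\mathbf z$, one can add $cr^d$ separated particles there, each of energy at most $-\mu/4$. Such a state therefore has energy at least $E+cr^d$. Localizing in the distance from $\mathbf z$ to the nearest particle, on the scale $r$, costs $C/r^2$. On Fock space we thus have

$$Z(\mathbf z)^2\le C(H-E+1),\qquad \mathbb 1_{r,\mathbf z}\le Cr^{-d}(H-E+1),\tag{16}$$

where $\mathbb 1_{r,\mathbf z}$ indicates that no particle lies within $2r$ of $\mathbf z$. In particular $c\le N/L^d\le C$, also for $H_0$, and so $\varepsilon\le Ck_0^2$.

### B. The surroundings of a singlet

Apply (14) with $\Xi=A_{ij}\Psi$ and $G=\sqrt{\pi_i\pi_j}$. One has $|\nabla G|\le2G$. Also $(H-E)\Xi=[H,A_{ij}]\Psi$, and this commutator has norm at most $4\beta$. Summing over pairs gives

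$$\sum_{i\ne j}\langle G\Xi|H-E|G\Xi\rangle\le2y+4\beta\sqrt y\le C\hat y,\qquad \hat y\equiv y+\beta^2 .$$

The vector $G\Xi$ is bosonic in the other $N-2$ particles, and $H$ is at least their Hamiltonian minus $2\mu+2\beta$. Applying (16) to those particles yields

$$\mathbb E[Y(\mathbf z)Z(\mathbf z')^2]\le C\hat y,\qquad \mathbb E[Y(\mathbf z)\mathbb 1_{r,\mathbf z}]\le Cr^{-d}\hat y .\tag{17}$$

It remains to show that $y\le C(\varepsilon+\beta^2)$.

### C. Reduction to close pairs

Join $\mathbf z$ to a distant point $\mathbf z'$ by points $\mathbf z_a$ at most one unit apart, and pick a particle $i_a$ independently with law $\pi(\mathbf z_a)$ at each. Writing the exchange of the two end particles as a product of neighboring exchanges bounds their $\gamma$ by $2\sum_a\gamma_{i_ai_{a+1}}$. Therefore

$$\sum_{i,j}\pi_i(\mathbf z')\pi_j(\mathbf z)\gamma_{ij}^2\le C|\mathbf z-\mathbf z'|\sum_aY(\mathbf z_a).$$

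If $\mathbb 1_{r_1,\mathbf z}=0$, a particle $i$ in the unit cube around $\mathbf z'$ satisfies $\pi_i(\mathbf z)\le Ce^{2r_1-|\mathbf z-\mathbf z'|}Z(\mathbf z')\pi_i(\mathbf z')$. By (17), the pairs with a member farther than $r$ from $\mathbf z$ thus contribute at most $C\hat y\,(r_1^{-d}+e^{2r_1-r/2})$ to $y$. We fix $r_1$, and then $r$, so that this is below $\hat y/4$.

Again by (17), we can fix $M$ so that configurations with more than $M$ particles within $r_2=r+r_v+3$ of $\mathbf z$ contribute less than $\hat y/4$.

Let $0\le g\le1$ be smooth, equal to one within $r$ of $\mathbf z$, and supported in the ball $\mathcal B$ of radius $r+1$. Let $0\le\zeta\le1$ be a smooth function of a smoothed particle count in the ball of radius $r_2$. We take $\zeta=1$ if that ball holds at most $M$ particles, and $\zeta=0$ if more than $M+1$ lie within $r_2-1$. With $g_{ij}=\zeta g(\mathbf r_i)g(\mathbf r_j)$ we have shown that

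$$y\le2y_0+\hat y/2,\qquad y_0=\mathbb E\sum_{i<j}g_{ij}^2\gamma_{ij}^2 .\tag{18}$$

### D. The energy of close singlets

We now mark a small fraction $t$ of the close singlets and move them into a fixed orbital. This costs an energy of order $t$. Discarding the marks will gain an energy of order $t\ln^2(1/t)$.

Choose $\mathcal N\ge cL^d$ centers whose balls of radius $r_2$ are disjoint. At each center apply the isometry

$$V_{\mathbf z}U=TU\otimes|0\rangle+\sqrt t\sum_{i<j}g_{ij}A_{ij}U\otimes|ij\rangle,\qquad T=\Big(1-t\sum_{i<j}g_{ij}^2A_{ij}\Big)^{1/2},$$

where $|0\rangle$ and $|ij\rangle$ are orthonormal auxiliary states. Different centers act on different spins. The power series of $T$ gives

$$t^{-1}|(\nabla V_{\mathbf z})U|^2+t^{-2}|(1-T)U|^2\le C\sum_{\mathbf r_i,\mathbf r_j\in\mathcal B}\gamma_{ij}^2\le CZ(\mathbf z)^2Y(\mathbf z).\tag{19}$$

By (12) and (17), the marked state has $\langle H_0\rangle\le E_0+2\varepsilon L^d+Ct\hat y\mathcal N$.

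In each component with a mark $|ij\rangle$, treat the old positions of $i$ and $j$ as internal variables. Give these particles new positions, in a normalized orbital that is a nonzero constant on $\mathcal B$ and is supported within $r+2$ of $\mathbf z$. This removes their old kinetic energy. It adds at most $C$ per marked pair, because $\zeta$ limits the number of neighbors. Call the resulting normalized, vector-valued function $\Psi'$.

Now fix a center, a pair $i<j$, the marks at all other centers, and the positions of all other particles. Let $\psi(\mathbf r_i,\mathbf r_j)$, on $\mathcal B\times\mathcal B$, be the amplitude obtained by performing the operations at the other centers only. Set

$$f=g_{ij}A_{ij}\psi,\qquad e=(1-T)\psi .$$

The component of $\Psi'$ with mark $|0\rangle$ is $\psi_0=T\psi$. The component with mark $|ij\rangle$ is a constant vector $\psi_1$, with $|\psi_1|^2=ct\int|f|^2$. Below, $\int$ runs over $\mathcal B\times\mathcal B$, and $\sum$ includes the sum and integral over everything just fixed. Then $\sum\int|f|^2=y_0\mathcal N$, and $\sum\int|e|^2\le Ct^2\hat y\mathcal N$ by (19).

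Passing from $\Psi'$ to the scalar function $|\Psi'|$ lowers the energy by half the integral of

$$\mathcal T[\Psi']=|\nabla\Psi'|^2-\big|\nabla|\Psi'|\big|^2 .$$

For each particle's gradient, $\mathcal T$ is nonnegative and superadditive under orthogonal sums. At a given configuration, at most $(M+1)^2$ pairs with $\psi_1\ne0$ share the same $\psi_0$. Since $|\Psi'|$ has energy at least $E_0$,

$$\sum\int\Big(\frac{\mathcal T[\psi_0\oplus\psi_1]}{(M+1)^2}+t|\nabla f|^2\Big)\le4\varepsilon L^d+Ct\hat y\mathcal N .\tag{20}$$

Here the gradients act on $\mathbf r_i,\mathbf r_j$, and terms with $f\equiv0$ are omitted.

Appendix A shows that, for any $K$ and all sufficiently small $t$,

$$Kt\int|f|^2\le\int\Big(\frac{\mathcal T[\psi_0\oplus\psi_1]}{(M+1)^2}+t|\nabla f|^2+K|e|^2\Big).\tag{21}$$

Together these give $y_0\le C(K^{-1}+t)\hat y+C\varepsilon/(Kt)$, with $C$ independent of $K$ and $t$. We take $K$ large and then $t$ small. Equation (18) now gives $y\le C(\varepsilon+\beta^2)$, and (17) gives (13).

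## VI. THE SPIN STIFFNESS

Consider any sequence of ground states with $k_0\to0$, $k_0L\in2\pi\mathbb Z$ and $b,b_z$ bounded. After passing to a subsequence, $\langle\sigma^x\rangle\to m$ and $\varepsilon/(nk_0^2)\to\tau$. We define

$$\kappa=\inf\ 2\tau/m^2\tag{22}$$

over all such sequences with $m>0$. The task is to show that this one constant is attained for every polarization and every small wave vector.

Fix a sequence with $m>0$ and a number $\lambda>2\tau/m^2$. For every large $R$ we shall construct a scalar bosonic state $\Phi_R$, with a definite particle number and supported in a suitably oriented cube of side $R$. We also construct real functions $\xi_j(X)$, permuted with the particles, such that in this state

$$\langle H_0\rangle\le-\mathcal PR^d+2R^{d-1/2},\quad\Big\langle\sum_j(\xi_j-x_j)^2\Big\rangle\le R^{d+1/3},\quad\Big\langle\sum_{i,j}|\nabla_i\xi_j|^2\Big\rangle\le\lambda nR^d .\tag{23}$$

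The $\xi_j$ play the role of backflow coordinates [18], or of the corrector in the theory of self-diffusion [19]. In Secs. VI A-C we first take the limit along the sequence and then let $R\to\infty$.

### A. The slope of the spin field

Let $\mathbf s_j=\langle U|\boldsymbol\sigma_j|U\rangle$ and $\mathbf S(\mathbf z)=\sum_j\pi_j\mathbf s_j$. Since $|\mathbf s_i-\mathbf s_j|\le C\gamma_{ij}$,

$$\sum_j\pi_j|\mathbf s_j-\mathbf S|^2+|\nabla_{\mathbf z}\mathbf S|^2\le CY(\mathbf z).\tag{24}$$

Put $u_j=s_j^y/2k_0$ and $u(\mathbf z)=S^y(\mathbf z)/2k_0$. Equation (13) gives

$$\mathbb E\big[(1+Z(\mathbf z')^2)\,|\nabla u(\mathbf z)|^2\big]\le C .\tag{25}$$

The screw symmetry gives $\mathbb E\,\partial_xu=\mathbb E\,S^x$.

Let $\mathcal C$ be the cube of side $R$ centered at the origin. Define the mean slope $\mathbf a(X)=\int J_R\nabla u\,d\mathbf z$, where $J_R$ is a smooth, compactly supported probability density scaled to the size $R$. Then $\mathbb E|\mathbf a|^2\le C$ and $\mathbb Ea_x-\mathbb ES^x(0)\to0$.

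Integration by parts gives $\mathbf a=-\int u\nabla J_R$. Using $|\nabla_iu_j|\le|\nabla_iU|/k_0$, and (24) for the derivatives of the weights $\pi_j$, we find

$$\mathbb E\sum_{\mathbf r_i\in\mathcal C}|\nabla_iU|^2\le2\varepsilon R^d,\qquad \mathbb E\sum_{\mathbf r_i\in\mathcal C}|\nabla_i\mathbf a|^2\le CR^{d-2}.\tag{26}$$

### B. Cutting out a cube

Given $X$, we make three random choices.

1. Each particle joins a set $I$ independently with probability $g_R(\mathbf r_j)^2$. The smooth cutoff $g_R$ is supported in $\mathcal C$ and equals one at distance greater than one from its boundary.
2. A vector $\mathbf a_0$ is drawn with density $G(\mathbf a_0-\mathbf a)^2$, where $G$ is smooth and supported in a ball of small fixed radius $\eta$.
3. Let $U_\perp$ be the part of $U$ orthogonal to the states symmetric in the spins of $I$. A test is passed with an amplitude that falls smoothly from one to zero as $R^d|U_\perp|$ increases from $1/2$ to $1$.

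An *outcome* consists of these choices and the positions of the particles outside $I$. The square root of the conditional density of the remaining positions is a bosonic state $\Phi_R$ supported in $\mathcal C$.

Its energy, averaged over outcomes, follows from the localization identity. The first choice gives at most $(\int g_R^2)\langle H_0\rangle_\Phi/L^d+CR^{d-1}$, by translation invariance and $v\ge0$. By (26), the second adds at most $C\eta^{-2}R^{d-2}$ and the third at most $C_Rk_0^2$.

Let $\mathcal V=(R+r_v)^d$ and $\Delta=\langle H_0\rangle_{\Phi_R}+\mathcal P\mathcal V$. In the limit along the sequence, $\mathbb E\Delta\le C_\eta R^{d-1}$. Tiling space with noninteracting copies of $\Phi_R$ gives a trial state at any chemical potential $\mu+s$, so

$$s\,(|I|-n\mathcal V)\le\Delta+[\mathcal P(\mu+s)-\mathcal P(\mu)-sn]\,\mathcal V .\tag{27}$$

Taking $s=0$ shows that $\Delta\ge0$, so $\Delta\le R^{d-1/2}$ with probability tending to one. Taking small $s$ of both signs shows that $|I|/R^d\to n$, both in mean and uniformly on this event. In particular $N/L^d\to n$, a conclusion that does not use $m>0$.

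By (24), $\sum_{j\in I}|\mathbf s_j-\mathbf S(0)|\le C_RZ(0)\sqrt{Y(0)}$, whose mean tends to zero. On the other hand, $\mathbb E\sum_{j\in I}s_j^x/\mathbb E|I|\to m$. The concentration of $|I|$ therefore implies

$$\mathbb ES^x(0)\to m,\qquad \mathbb Ea_x\to m .\tag{28}$$

The test is passed with probability tending to one, because $|U_\perp|\le2|I|\max_{i,j\in I}\gamma_{ij}\le C_R|I|Z(0)\sqrt{Y(0)}$.

### C. The backflow coordinates

Cover $\mathcal C$ with a smooth partition of unity $\vartheta_\nu$, whose members are translates supported in cubes of side $2\ell$. Here $\ell$ is large and fixed, and $|\nabla\vartheta_\nu|^2\le C\vartheta_\nu/\ell^2$. Let $\mathcal C_\nu$ be the concentric cubes of side $3\ell$. Let $\tilde u_\nu$ be $u(\mathbf z)-\mathbf a\cdot\mathbf z$ minus its mean over $\mathcal C_\nu$.

We first show that $\tilde u_\nu$ is small compared with $\ell$. Assign the mass $q^2\mathbb E|\mathbf S_{\mathbf q}|^2/4k_0^2$ to the point $|\mathbf q|$, where $\mathbf S_{\mathbf q}$ are the Fourier coefficients of $\mathbf S$. These measures have bounded total mass, so a subsequence converges weakly on $[0,\infty]$ to a measure $\varrho$.

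For a single Fourier mode, the mean square of the residual over $\mathcal C_\nu$ is at most $C\ell^2q^2\min\{1,(qR)^2,(q\ell)^{-2}\}$. For the vector $\mathbf S$, the screw symmetry lets us average over the position of the origin. Parseval's identity then gives, for all $R\ge\ell$,

$$\limsup\mathbb E\int_{\mathcal C_\nu}\tilde u_\nu^2\le C\ell^{d+2}\eta_\ell^2,\qquad \eta_\ell^2=\int_{q>0}\min\{1,(q\ell)^{-2}\}\,d\varrho .$$

By dominated convergence, $\eta_\ell\to0$ as $\ell\to\infty$.

Integrating (25) along segments gives $\mathbb E[Z^2\tilde u_\nu^2]\le C\ell^2$ at each point of $\mathcal C_\nu$. The Schwarz inequality thus bounds $\limsup\mathbb E\int_{\mathcal C_\nu}Z\tilde u_\nu^2$ by $C\ell^{d+2}\eta_\ell$.

Now put $\tilde u_j=u_j-\mathbf a_0\cdot\mathbf r_j$ for $j\in I$. Comparing $u_j$ with $u(\mathbf z)$ on the unit ball around $\mathbf r_j$ by means of (24), we get

$$\mathcal R\equiv\sum_\nu\min_{s}\sum_{j\in I,\ \mathbf r_j\in\operatorname{supp}\vartheta_\nu}(\tilde u_j-s)^2\le C\sum_\nu\int_{\mathcal C_\nu}Z\Big(\frac Y{k_0^2}+|\mathbf a|^2+\tilde u_\nu^2+\eta^2\ell^2\Big),$$

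$$\limsup\mathbb E\mathcal R\le CR^d\ell^2(\ell^{-2}+\eta_\ell+\eta^2).\tag{29}$$

Regard $\vartheta_\nu$ as the vector with components $\vartheta_\nu(\mathbf r_j)$, $j\in I$, and let $n_\nu$ be their sum. Define

$$Q=\sum_\nu\frac{n_\nu\operatorname{diag}\vartheta_\nu-\vartheta_\nu\vartheta_\nu^{T}}{1+n_\nu},\qquad \xi'_j=\mathbf a_0\cdot\mathbf r_j+(Q\tilde u)_j .$$

Each term of $Q$ annihilates constants and lies between $0$ and $\operatorname{diag}\vartheta_\nu$. Its difference from $\operatorname{diag}\vartheta_\nu$ has trace at most two. Hence $0\le Q\le1$ and $\operatorname{tr}(1-Q)^2\le C(R/\ell)^d$. Differentiating term by term and using $\sum_{j\in I}|\nabla\vartheta_\nu(\mathbf r_j)|^2\le Cn_\nu/\ell^2$ gives

$$|Q\tilde u|^2+\ell^2\sum_{i\in I}|(\nabla_iQ)\tilde u|^2\le C\mathcal R .$$

It follows that

$$\Big(\sum_{i,j\in I}|\nabla_i\xi'_j|^2\Big)^{1/2}\le\Big(\sum_{i\in I}|Q\nabla_iu|^2\Big)^{1/2}+C|\mathbf a_0|(R/\ell)^{d/2}+C\sqrt{\mathcal R}/\ell ,\tag{30}$$

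where $u$ now denotes the vector $(u_j)_{j\in I}$.

We need the first term with its sharp constant. Take real $c_j$ with $\sum_Ic_j=0$ and $\sum_Ic_j^2=1$, and let $O=\sum_Ic_j\sigma_j^y$. For each coordinate derivative, $|\sum_jc_j\partial u_j|\le|\partial U|\,|OU|/k_0$.

In a normalized symmetric spin state, all correlations $\langle\sigma_j^y\sigma_l^y\rangle$ with $j\ne l$ have a common value $C_0\ge-1/(|I|-1)$. Thus $\langle O^2\rangle=1-C_0\le|I|/(|I|-1)$. The nonsymmetric part adds at most $\sqrt{|I|}\,|U_\perp|$ to $|OU|$. When the test is passed and $|I|/R^d\to n$, we conclude that

$$|Q\nabla_iu|^2\le(1+o(1))\,|\nabla_iU|^2/k_0^2 .\tag{31}$$

Call an outcome good if the test is passed, $\Delta\le R^{d-1/2}$, and $\langle|Q\tilde u|^2\rangle_{\Phi_R}\le R^{d+1/4}$. By Sec. VI B, Eq. (29) and Markov's inequality, good outcomes have probability tending to one. Equations (26) and (28)-(31) give

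$$\mathbb E\Big[\mathbb 1_{\rm good}\sum_{i,j\in I}|\nabla_i\xi'_j|^2\Big]\le(2\tau+\eta')\,nR^d,\qquad \mathbb E\big[\mathbb 1_{\rm good}|\mathbf a_0|^2\big]\ge m^2-\eta' ,$$

where $\eta'$ is as small as we wish for large $\ell$, small $\eta$ and all sufficiently large $R$.

Since $\lambda m^2>2\tau$, some good outcome satisfies

$$\frac1{nR^d}\Big\langle\sum_{i,j}|\nabla_i\xi'_j|^2\Big\rangle_{\Phi_R}+c\le\lambda|\mathbf a_0|^2,$$

with $c>0$ independent of $R$. In particular $|\mathbf a_0|$ is bounded away from zero. We rotate the cube so that $\mathbf a_0$ points along $x$, which is allowed because $v$ is radial, and set $\xi_j=\xi'_j/|\mathbf a_0|$. This proves (23).

### D. Energy and polarization

The data (23) no longer refer to the wave vector from which they came. Take any small $k_0$, set $R=k_0^{-5}$, and choose a spinor $|\mathbf m\rangle$ with unit Bloch vector $(m_x,0,m_z)$. Consider the trial state

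$$\Phi_R(X)\bigotimes_je^{-ik_0\xi_j(X)(\sigma^z-m_z)}|\mathbf m\rangle .\tag{32}$$

Its energy exceeds $\langle H_0\rangle_{\Phi_R}$ by exactly

$$\Big\langle\frac{k_0^2m_x^2}2\sum_{i,j}|\nabla_i\xi_j|^2-\frac12\sum_j\big[\Omega m_x\cos2k_0(\xi_j-x_j)+\delta m_z\big]\Big\rangle_{\Phi_R} .$$

We tile the system with copies of this state. The error $R^{-1/2}$ in the energy density is $o(k_0^2)$. The cosine may be replaced by one because $k_0^2R^{1/3}\to0$. The particle number per cube is $nR^d(1+o(1))$ by (27). The upper limit of the left side of (3) is therefore at most $f_\lambda$ for each $\lambda>\kappa$, and hence at most $f_\kappa$.

Conversely, along any sequence with $\langle\sigma^z\rangle\to m_z$, the left side of (3) tends to $\tau-(bm+b_zm_z)/2$, where $m^2+m_z^2\le1$. By (22) this is at least $f_\kappa$, and equality forces the first two limits in (4). The case $m\le0$ gives at least $-|b_z|/2>f_\kappa$. This proves (3).

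Equations (13), (24) and (28) give $m^2\le\limsup\mathbb E|\partial_xu|^2\le C\tau$, so $\kappa>0$. Appendix B shows that sequences with $m>0$ exist and that $\kappa<1$.

For the last limit in (4), return to the frame of (2). Use $\Psi$ as a trial state for the wave vector $(1+s)k_0$, rounded to a multiple of $2\pi/L$, at unchanged $\Omega$ and $\delta$. The lower bound just proved gives

$$f_{\kappa(1+s)^2}\le f_\kappa+s\big(1-\langle p_x\sigma^z\rangle/k_0\big)+s^2/2+o(1).$$

Since $\partial f_\kappa/\partial\kappa=m_*^2/2$, letting $s\to0$ from both sides completes the proof.

## VII. CONCLUSION

For a long Raman wavelength, the continuous transition and the anisotropic quenching of sound found in [3] persist at any strength of the repulsion. Interactions enter the limiting energy through one constant $\kappa$. This establishes the form of the phase diagram proposed in one dimension in [11] and extends it to two and three dimensions. It also proves, in this regime, the sign of the shift found at one loop in [8].

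The results have definite limits. They are asymptotic in $k_0$, with no rate, and do not show that the velocity is exactly zero at a fixed $k_0$. Equations (8) and (9) are upper bounds and do not establish a sharp phonon pole. We have not proved the expected identification of $1/\kappa$ with the magnon mass. The roton and spin-dependent interactions are not treated. The shift of $\Omega_c$ and the loss of low-frequency spectral weight should be accessible to Bragg spectroscopy with Raman beams crossing at a small angle.

## APPENDIX A: THE TWO-PARTICLE INEQUALITY

To prove (21), normalize $\int|f|^2=1$. We may assume $\int|\nabla f|^2\le K$ and $\int|e|^2\le t$, since otherwise there is nothing to prove.

The Sobolev inequality in $2d\le6$ dimensions bounds the $L^3$ norm of $f$ by $C\sqrt K$. By Hölder's inequality, $|f|\ge c$ on a set of measure at least $cK^{-3}$. The set where $|e|>c/2$ has measure $O(t)$. Since $|A_{ij}\psi_0|\ge|f|-|e|$, for small $t$ we have $|A_{ij}\psi_0|\ge c/2$ on a set of measure at least $cK^{-3}/2$.

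Put $\mathbf y=\psi_0/|\psi_1|$, viewed in a real Hilbert space. Because $\psi_1$ is constant,

$$\mathcal T[\psi_0\oplus\psi_1]=|\psi_1|^2\Big[|\nabla\mathbf y|^2-\frac{|\mathbf y\cdot\nabla\mathbf y|^2}{1+|\mathbf y|^2}\Big].$$

The bracket is the squared gradient in the hyperbolic metric. Two points of equal norm are at hyperbolic distance $2\operatorname{arsinh}(|\mathbf y-\mathbf y'|/2)$.

Bose symmetry gives $\psi_0(\mathbf r_j,\mathbf r_i)=P_{ij}\psi_0(\mathbf r_i,\mathbf r_j)$. The values of $\mathbf y$ at exchanged positions thus have equal norm, and they differ by $2|A_{ij}\psi_0|/|\psi_1|$. On the set found above, their distance is at least $c\ln(1/t)$.

For a map from the convex domain $\mathcal B\times\mathcal B$, integration along segments bounds the mean squared distance between its values at two independent points by a constant times its Dirichlet integral. The triangle inequality through a third point gives the same bound for exchanged points. Hence

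$$\int\mathcal T[\psi_0\oplus\psi_1]\ge cK^{-3}\,t\ln^2(1/t),$$

which exceeds $(M+1)^2Kt$ for small $t$.

## APPENDIX B: THE CRITICAL COUPLING IS LOWERED

A coherent state of density $n$, squeezed with pair amplitude $-t\hat v(\mathbf p)$, has energy density $-\mu n+\frac12n^2\int v-tn\int v^2+O(t^2)$. Consequently $\mu n-\mathcal P<\frac12n^2\int v$.

Let $\Phi_0$ be a positive spinless ground state of $H_0$ with definite $N$. Its density tends to $n$, and for large $L$ the last inequality gives $\langle\sum_{j\ne l}v(\mathbf r_{jl})\rangle\le L^d(n^2\int v-c)$.

Choose a smooth, radial, compactly supported $v_1$ with $\hat v_1\ge0$, $\int v_1=\int v$ and $nv_1(0)<c/2$. Positivity of $\hat v_1$ gives $\sum_{j\ne l}v_1(\mathbf r_{jl})\ge N^2L^{-d}\int v-Nv_1(0)$. The radial solution of $\nabla^2\Theta=v-v_1$ has a compactly supported gradient. By the cubic symmetry of $\Phi_0$,

$$\Big\langle\sum_{j\ne l}\partial_x^2\Theta(\mathbf r_{jl})\Big\rangle=\frac1d\Big\langle\sum_{j\ne l}(v-v_1)(\mathbf r_{jl})\Big\rangle\le-c'L^d .$$

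Set $\xi_j=x_j+t\sum_{l\ne j}\partial_x\Theta(\mathbf r_{jl})$. Then

$$\Big\langle\sum_{i,j}|\nabla_i\xi_j|^2\Big\rangle\le N-2c'tL^d+Ct^2L^d\langle Z^3\rangle,\qquad\Big\langle\sum_j(\xi_j-x_j)^2\Big\rangle\le CL^d\langle Z^3\rangle .$$

The moment $\langle Z^3\rangle$ is bounded by the argument of Sec. V B, with $\Xi=\Phi_0$ and $G=e^{-|\mathbf r_j-\mathbf z|/2}$. For a small fixed $t$, the first average is therefore at most $\lambda_1N$ with $\lambda_1<1$.

Using $\Phi_0$ and these $\xi_j$ in (32) on the whole periodic cube, with $m_x=1$ and $\delta=0$, bounds the upper limit of the left side of (3) by $(\lambda_1-b)/2$. For $b\ge2$, a sequence of ground states then has $2\tau-bm\le\lambda_1-b$. This forces $m>0$ and $2\tau\le\lambda_1-b(1-m)\le\lambda_1m^2$. Hence $\kappa\le\lambda_1<1$.
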